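\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A study of the Coppens--Martens inequality on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth curve.
The Coppens--Martens inequality $\gon(C)\leq \Cliff(C)+3$ says that a linear system close to Clifford's bound, whatever its rank, forces a pencil of small degree.
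Whether the same holds for graphs is an open question.

We prove it for all metric graphs up to an absolute constant factor: each metric graph $\Gamma$ of genus at least $4$ satisfies $\gon(\Gamma)\leq 300(\Cliff(\Gamma)+3)$.
For graphs of bounded pathwidth we prove it up to an additive constant: if $\Gamma$ has pathwidth $p$ then $\gon(\Gamma)\leq \Cliff(\Gamma)+8(p+2)^2$.
Neither bound depends on the genus or on the edge lengths, and both have versions for finite graphs.
\end{abstract}

\begin{subject}
05C57, 14H51, 14T15
\end{subject}

\begin{keywords}
Clifford index, divisors, gonality, metric graphs, tropical Helly theorem
\end{keywords}

\section{Introduction}\label{section1}

A divisor $D$ on a metric graph $\Gamma$ of genus $g$ has a rank $\rank(D)$ satisfying a Riemann--Roch Theorem (see \cite{BN}, \cite{GK}, \cite{MZ}).
This rank bounds the dimension of linear systems on curves degenerating to $\Gamma$ (see \cite{Ba}).
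One would like to know which theorems on special divisors on curves remain true for $\Gamma$.

Clifford's Theorem remains true.
If $\rank(D)\geq 1$ and $\rank(K_\Gamma-D)\geq 1$ then the number
\[
\Cliff(D)=\deg(D)-2\rank(D)
\]
is non-negative, and it can vanish only if $\Gamma$ is hyperelliptic (see \cite{C1}, \cite{Len}).
H.~Martens' Theorem, stated with the Brill--Noether ranks $w^r_d(\Gamma)$, is more delicate.
In \cite{C2} Coppens shows that for chains of cycles it holds if $d\leq g-3+r$ and can fail if $d=g-2+r$.
The positive part is extended to all metric graphs by Capobianco and Zheng in \cite{CZ}.
These results characterize hyperelliptic graphs by an equality.
They give no information when Clifford's bound is missed by a positive amount.

For curves that information comes from the Clifford index, the minimum of $\Cliff(D)$ over the divisors as above.
Coppens and G.~Martens prove in \cite{CM} that
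\[
\Cliff(C)+2\leq \gon(C)\leq \Cliff(C)+3,
\]
where the gonality $\gon(C)$ is the smallest degree of a divisor of positive rank.
Both invariants are defined in the same way for $\Gamma$.
If $g\geq 4$ the first inequality holds for $\Gamma$, because $\gon(\Gamma)\leq (g+3)/2$ (see \cite{Ba}).
The second one is recorded as unknown for graphs in \cite{DJKM} and in \cite{C3}.
It is proved for chains of cycles in \cite{C3}, and it is an equality for complete graphs (see \cite{CP}).
For arbitrary graphs we know of no published upper bound on the gonality in terms of the Clifford index alone.

The proof in \cite{CM} counts secant spaces of a projective model of $C$.
It cannot be specialized, since a divisor on a graph need not lift to a curve with the same rank (see e.g. \cite{Ca}).
The proof in \cite{C3} uses a classification of all special divisors by tableaux, which is not available in general.
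Subtracting points from a divisor $D$ of rank $r$ only gives $\gon(\Gamma)\leq \Cliff(D)+r+1$, and $r$ can be almost $g/2$.

Our main result is that the gonality and the Clifford index of a graph always have the same order of magnitude.

\begin{thmA}
Let $\Gamma$ be a metric graph of genus $g\geq 4$.
Then
\[
\Cliff(\Gamma)+2\leq \gon(\Gamma)\leq 300\,(\Cliff(\Gamma)+3).
\]
\end{thmA}

So a single divisor close to Clifford's bound forces a small gonality, uniformly in the genus and the rank.
In the notation of \cite{C2}, Theorem A says that $w^r_d(\Gamma)=-1$ whenever $r\geq 1$, $d\leq g-2+r$ and $d-2r<\gon(\Gamma)/300-3$.

Chains of cycles have pathwidth $1$ (see Definition \ref{defwidth}).
For any fixed pathwidth we obtain the inequality of \cite{CM} with its correct leading coefficient.

\begin{thmB}
Let $\Gamma$ be a metric graph of genus $g\geq 4$ and pathwidth $p$.
Then
\[
\gon(\Gamma)\leq \Cliff(\Gamma)+8(p+2)^2.
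\]
\end{thmB}

On a finite graph only divisors supported on the vertices are allowed.
The results persist in that setting.

\begin{thmC}
Let $G$ be a finite connected graph without loops, of pathwidth $p$.
Let $D$ be a divisor on $G$ with $\rank(D)\geq 1$ and $\rank(K_G-D)\geq 1$, and let $c=\Cliff(D)$.
Then $\gon(G)\leq 600(c+3)$ and $\gon(G)\leq c+8(p+2)^2$.
\end{thmC}

We do not prove the exact inequality $\gon(\Gamma)\leq\Cliff(\Gamma)+3$; it remains open.
No attempt is made to optimize our constants.

The secant spaces of \cite{CM} are replaced by the tropical Helly Theorem (see \cite{BH}, \cite{GM}).
It shows that a divisor of rank $n$ can reach all points of a subgraph with $n$ boundary points by using functions that are constant outside that subgraph.
Divisors obtained in this way on different subgraphs can be added.
For Theorem A we then show that a small Clifford index forces a decomposition of $\Gamma$ into at most four subgraphs with small boundaries.
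This step adapts the proof in \cite{DG} that treewidth is a lower bound for gonality, together with the havens of \cite{ST}.
For Theorem B we bound the rank of a divisor by data on subgraphs, using Brouwer's fixed point theorem.

Section \ref{section2} fixes notation and lists the results that we quote.
In Section \ref{section3} we construct divisors of positive rank from subgraphs.
Theorems A, B and C are proved in Sections \ref{section4}, \ref{section5} and \ref{section6}.

\section{Generalities}\label{section2}

A \emph{model} of $\Gamma$ is a finite connected graph $G$ without loops, possibly with multiple edges, with edge lengths $\ell(e)>0$ and with metric realization $\Gamma$.
By subdividing we can make any finite subset of $\Gamma$ consist of vertices.
A \emph{subgraph} $P$ of $\Gamma$ is a non-empty union of closed edges of some model; it need not be connected.
We write $b_1(P)$ for its first Betti number, $P'$ for the closure of $\Gamma\setminus P$ and $\partial P=P\cap P'$ for its boundary.
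If $X$ is a set of edges then $P-X$ is obtained from $P$ by removing their interiors.

For a rational function $f$, the coefficient of $\divi(f)$ at a point is the sum of the outgoing slopes of $f$.
With this convention the functions $f$ satisfying $D+\divi(f)\geq 0$ form a set that is closed under taking maxima and adding constants.
The rank of $D$ is the largest $r\geq -1$ such that $D-E$ is equivalent to an effective divisor for each effective $E$ of degree $r$.
We put
\[
h^0(D)=\rank(D)+1,\quad h^1(D)=h^0(K_\Gamma-D),\quad \chi(D)=\deg(D)+1-g.
\]
The Riemann--Roch Theorem reads $h^0(D)-h^1(D)=\chi(D)$.
We also use the following results (see \cite{Luo} for the first one, and \cite{HKN}, \cite{Luo}, \cite{MZ} for the second one).

\begin{theorem}\label{quoted}
Let $\Gamma$ be a metric graph.
\begin{enumerate}
\item In the definition of the rank it is enough to use divisors $E$ supported on the vertices of one fixed model.
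\item Let $q\in\Gamma$.
Each divisor is equivalent to a $q$-reduced divisor $N$.
This means that $N$ is effective outside $q$, and that each non-empty closed connected subset $A$ of $\Gamma\setminus\{q\}$ has a point $x$ at which more than $N(x)$ directions leave $A$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{defreach}
A divisor $B$ \emph{reaches} a point $x$ if $B-x$ is equivalent on $\Gamma$ to an effective divisor.
\end{definition}

By Theorem \ref{quoted}, a sum of effective divisors has positive rank as soon as each vertex of some model is reached by one of the summands.

\begin{definition}\label{defwidth}
A finite graph has \emph{pathwidth} at most $p$ if there is a sequence of sets of at most $p+1$ vertices, called bags, such that the two ends of each edge lie in a common bag and the bags containing a given vertex are consecutive.
The pathwidth of $\Gamma$ is the smallest pathwidth of a model.
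\end{definition}

From now on $D$ is a divisor on $\Gamma$ with
\[
r=\rank(D)\geq 1,\qquad s=\rank(K_\Gamma-D)\geq 1,\qquad c=\deg(D)-2r.
\]
The Riemann--Roch Theorem gives $r+s=g-1-c$ and $\Cliff(K_\Gamma-D)=c$.
We have $c\geq 0$ because $r+s\leq\rank(K_\Gamma)=g-1$.
Replacing $D$ by $K_\Gamma-D$ if necessary, we assume $r\leq s$, hence $r\leq g/2$.
Subtracting $r-1$ points from $D$ gives
\begin{equation}\label{trivial}
\gon(\Gamma)\leq c+r+1.
\end{equation}

\section{Divisors of positive rank from subgraphs}\label{section3}

We begin with the tropical Helly Theorem of \cite{BH} and \cite{GM}.
Its proof is short, so we include it.

\begin{lemma}\label{helly}
Let $C_1,\dots,C_m$ be subsets of $\mathbb{R}^n$, each closed under coordinatewise maxima and under adding a constant to all coordinates.
If any $n$ or fewer of them have a common point, then all of them have a common point.
\end{lemma}

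\begin{proof}
By induction we can assume that $m>n$ and that for each $i$ there is a point $y_i$ in all $C_j$ with $j\neq i$.
For $\tau>0$ choose a relation $\sum_{i=1}^{n+1}a_i(\tau)\exp(\tau y_i)=0$ in $\mathbb{R}^n$ with $\max_i|a_i(\tau)|=1$, the exponential being taken coordinatewise.
Along some sequence $\tau\to\infty$ the numbers $\tau^{-1}\log|a_i(\tau)|$ converge to limits $\lambda_i\in[-\infty,0]$, one of which is $0$.
No single term can dominate the relation.
Hence in each coordinate the maximum $y=\max_{i\leq n+1}(y_i+\lambda_i)$ is attained at least twice.
So $y$ does not change if one index is omitted, and $y$ belongs to each $C_j$.
\end{proof}

The next lemma is used in the proofs of all three theorems.

\begin{lemma}\label{freeze}
Let $P\subset\Delta$ be subgraphs of $\Gamma$, with $\Delta$ connected and $n=|\partial P|\geq 1$.
Let $N$ be a divisor on $\Delta$ having rank at least $n$ on $\Delta$, and let $A\subset P$ be finite and non-empty.
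Then $N$ is equivalent on $\Delta$ to an effective divisor whose restriction $B$ to $P$ reaches each point of $A$ on $\Gamma$.
\end{lemma}

\begin{proof}
For $x\in A$ let $C_x\subset\mathbb{R}^{\partial P}$ be the set of restrictions to $\partial P$ of the rational functions $f$ on $\Delta$ with $N-x+\divi(f)\geq 0$.
Any $n$ or fewer of these sets have a common point, since $N$ has rank at least $n$.
By Lemma \ref{helly} there are functions $f_x$ with $N-x+\divi(f_x)\geq 0$, all having the same restriction to $\partial P$.

Let $\bar f=\max_x f_x$ and let $B$ be the restriction to $P$ of the effective divisor $N+\divi(\bar f)$.
The function $f_x-\bar f$ is non-positive on $\Delta$ and it vanishes on $\partial P$.
Let $h_x$ be the function on $\Gamma$ equal to $f_x-\bar f$ on $P$ and to $0$ on $P'$.
At a point of $\partial P$, the slopes of $f_x-\bar f$ in the directions leaving $P$ are non-positive, and in $h_x$ they are replaced by $0$.
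So at each point of $P$ we have
\[
B-x+\divi(h_x)\geq N-x+\divi(f_x)\geq 0.
\]
Outside $P$ the left hand side is zero.
\end{proof}

To make $B$ small we need to force most points of $N$ to stay outside $P$.
We do this by subtracting general points.
Let $G$ be a model whose vertices contain $\supp(D)$ and let $S$ be a set of edges.
Let $\Lambda\subset\mathbb{R}$ be the $\mathbb{Q}$-span of the edge lengths.
For $e\in S$ choose a point $p_e$ inside $e$, at distance $t_e$ from one end, such that the $t_e$ are linearly independent over $\mathbb{Q}$ in $\mathbb{R}/\Lambda$.
We write
\[
D_S=D-\sum_{e\in S}p_e.
\]
This divisor has rank at least $r-|S|$.
For an effective divisor $R$ let $X(R)$ be the set of edges whose interior meets $\supp(R)$.

\begin{lemma}\label{generic}
If $R$ is effective and equivalent to $D_S$, then each cycle of $G-X(R)$ is contained in $G-S$.
\end{lemma}

\begin{proof}
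Write $R-D_S=\divi(f)$ and follow $f$ around a cycle of $G-X(R)$.
On an edge not in $S$ the function is affine with integer slope, so its increment belongs to $\Lambda$.
On an edge $e\in S$ its slope changes only at $p_e$, and by $1$, so its increment is $\pm t_e$ modulo $\Lambda$.
The increments add up to zero, hence no edge of $S$ occurs.
\end{proof}

Together these lemmas reduce Theorem A to finding a good decomposition of $\Gamma$.

\begin{proposition}\label{gluing}
Let $P_1,\dots,P_m$ be subgraphs different from $\Gamma$, with union $\Gamma$, such that $b_1(P_j)\leq g-r+1$ for all $j$.
Then
\[
\gon(\Gamma)\leq\sum_{j=1}^m\bigl(c+2|\partial P_j|\bigr).
\]
\end{proposition}

\begin{proof}
Take a model in which each $P_j$ is a union of edges and $\supp(D)$ consists of vertices.
Let $P$ be one of the $P_j$ and let $n=|\partial P|$.
If $n>r$ then the proposition follows from (\ref{trivial}), so we assume $n\leq r$.
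It is enough to find an effective divisor of degree at most $c+2n$ reaching all vertices of $P$.

Comparing the Euler characteristics of $\Gamma$, $P$ and $P'$ gives
\[
b_1(P')\geq g+1-b_1(P)-n\geq r-n.
\]
So there is a set $S$ of $r-n$ edges of $P'$ with $b_1(P'-S)=b_1(P')-|S|$.
The divisor $D_S$ has rank at least $n$ and degree $r+c+n$.
If $R$ is effective and equivalent to $D_S$, then $b_1(P'-X(R))\leq b_1(P')-|S|$ by Lemma \ref{generic}.
Hence at least $r-n$ edges of $P'$ contain a point of $R$ in their interior.
The restriction of $R$ to $P$ therefore has degree at most $c+2n$.
Now apply Lemma \ref{freeze} with $\Delta=\Gamma$ and $N=D_S$.
\end{proof}

\section{A linear bound for all metric graphs}\label{section4}

We first show that each subgraph whose genus is not too large can be cut into small parts by few points.

\begin{lemma}\label{separator}
Let $H$ be a subgraph with $b_1(H)\leq g-r+1$ and let $\mu$ be a finite Borel measure on $H$ without atoms.
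Then there is a set $Y$ of at most $2c+5$ points such that each connected component of $H\setminus Y$ has measure at most $\mu(H)/2$.
\end{lemma}

\begin{proof}
Put $k=c+2$ and assume the statement is false.
Then for each set $Y$ of at most $2k+1$ points, $H\setminus Y$ has a unique component $\Omega(Y)$ of measure more than $\mu(H)/2$.
Any two such components meet, and $\Omega(Y')\subset\Omega(Y)$ if $Y\subset Y'$.
Take a model $G$ in which $H$ is a union of edges, $\supp(D)$ consists of vertices, and each edge of $H$ has measure at most $\mu(H)/2$.
Then $\Omega(Y)$ always contains a vertex.
From now on $Y$ consists of vertices and midpoints of edges.
For an edge $z$ we write $Y+z$ for the union of $Y$ and the midpoint of $z$.

\medskip\noindent
\emph{Step 1: the core of $Y$.}
Assume $|Y|\leq 2k$.
Let $C(Y)$ be the connected graph formed by the vertices and the closed edges contained in $\Omega(Y)$.
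By a \emph{cluster} of $C(Y)$ we mean a component of the graph obtained by deleting all bridges; it can be a single vertex.
The clusters and the bridges form a tree.
Orient each bridge $z$ towards the side containing $\Omega(Y+z)$.
No cluster has two outgoing bridges $z$ and $z'$, because $\Omega(Y+z)$ meets $\Omega(Y+z')$.
So all bridges point towards a unique cluster $Q(Y)$.

We claim that $Q(Y')\subset Q(Y)$ if $Y\subset Y'$ and $|Y'|\leq 2k$.
Let $z$ be a bridge of $C(Y)$.
If $z$ is an edge of $C(Y')$ then it is a bridge of $C(Y')$, so $Q(Y')\subset\Omega(Y'+z)$.
Otherwise all of $C(Y')$ lies in $\Omega(Y'+z)$.
In both cases $Q(Y')\subset\Omega(Y+z)$.
So each bridge of $C(Y)$ points towards $Q(Y')$, which proves the claim.
In particular, if $|Y_1|\leq k$ and $|Y_2|\leq k$ then $Q(Y_1)$ and $Q(Y_2)$ have a common vertex, since both contain $Q(Y_1\cup Y_2)$.

\medskip\noindent
\emph{Step 2: the core of a divisor.}
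Since $b_1(H)\leq g-r+1$ we can delete, one at a time, $r-1$ edges that lie on a cycle and not in $H$.
Let $S$ be the set of those edges, so that $H\subset G-S$ and $b_1(G-S)=g-r+1$.
The divisor $D_S$ has positive rank and degree $r+c+1$.

Let $R$ be effective and equivalent to $D_S$, and let $X=X(R)$.
By Lemma \ref{generic} we have $H_1(G-X)\subset H_1(G-S)$.
The map
\[
H_1(H)/H_1(H-X)\longrightarrow H_1(G-S)/H_1(G-X)
\]
is injective, and $b_1(G-X)\geq g-|X|$.
Hence $b_1(H)-b_1(H-X)\leq |X|-r+1$.
So there is a set $X_0\subset X$ of at most $|X|-r+1$ edges of $H$ such that no edge of $X$ lies on a cycle of $H-X_0$.
Let $Y_R$ consist of the midpoints of the edges in $X_0$ and of the vertices of $H$ in $\supp(R)$.
Then $|Y_R|\leq\deg(R)-r+1=k$.
We put $Q_R=Q(Y_R)$.
These graphs have the following properties.
\begin{enumerate}
\item[(a)] $Q_R$ is disjoint from $\supp(R)$.
Indeed, its vertices are not in $Y_R$ and each of its edges lies on a cycle of $H-X_0$.
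\item[(b)] Let $Q$ be a connected graph without bridges, made of vertices and edges of $H$.
If $Q$ is disjoint from $\supp(R)$ and meets $Q_R$, then $Q\subset Q_R$.
Indeed, $Q$ avoids $Y_R$, so it lies in one cluster of $C(Y_R)$.
\item[(c)] Any two of the graphs $Q_R$ have a common vertex, by Step 1.
\end{enumerate}

\medskip\noindent
\emph{Step 3: shrinking the core.}
Choose $R$ such that $Q_R$ has as few vertices as possible, and let $q$ be one of them.
Since $R$ has positive rank, there is an effective divisor $R'=R+\divi(f)$ containing $q$.
For $t\in\mathbb{R}$ consider the effective divisor $R_t=R+\divi(\max(f,t))$.

Let $x$ be a point with $f(x)=t$.
Let $a$ be the sum of the positive outgoing slopes of $f$ at $x$, and let $-b$ be the sum of the negative ones.
Then $R_t(x)=R(x)+a=R'(x)+b$.
So $x\in\supp(R_t)$ unless $f$ is constant near $x$.
By (a), the connected set $Q_{R_t}$ therefore lies in $\{f<t\}$, in $\{f>t\}$, or in the interior of $\{f=t\}$.

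Let $t_1<\dots<t_m$ be the values of $f$ at the vertices of $H$.
Let $i$ be the largest index such that $Q_{R_{t_i}}$ is not contained in $\{f<t_i\}$; the index $1$ has this property.
Assume $Q_{R_{t_i}}\subset\{f>t_i\}$.
Then $i<m$ and $Q_{R_{t_{i+1}}}\subset\{f<t_{i+1}\}$, and (c) gives a vertex at which $t_i<f<t_{i+1}$.
This is impossible, so $Q_{R_{t_i}}$ lies in the interior of $\{f=t_i\}$.

On that open set the divisors $R_{t_i}$, $R$ and $R'$ coincide.
Hence $Q_{R_{t_i}}$ is disjoint from $\supp(R)$ and does not contain $q$.
By (b) and (c) it is contained in $Q_R$.
This contradicts the choice of $R$.
\end{proof}

Lemma \ref{separator} does not apply to $\Gamma$ itself.
In the next proof we apply it to the union of two parts of an optimal decomposition.
The following theorem implies Theorem A.

\begin{theorem}\label{linear}
We have $\gon(\Gamma)\leq 292c+720$.
\end{theorem}

\begin{proof}
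Fix a spanning tree in some model.
On each of the $g$ remaining edges take the multiple of the length measure having mass $1$, and let $\mu$ be the sum of those measures.
Then $\mu(\Gamma)=g$.
For each subgraph $H$, the number $b_1(H)$ is at most the number of those $g$ edges contained in $H$, so $b_1(H)\leq\mu(H)$.
Since $r\leq g/2$ we find
\begin{equation}\label{half}
\mu(H)\leq g/2\quad\Longrightarrow\quad b_1(H)\leq g-r+1.
\end{equation}

Consider the families of subgraphs $P_1,\dots,P_m$ with union $\Gamma$, with finite pairwise intersections and with $\mu(P_i)\leq g/4$ for all $i$.
Such families exist because $\mu$ has no atoms.
For $x\in\Gamma$ let $n(x)$ be the number of $P_i$ containing $x$.
Choose a family for which the integer $\Phi=\sum_x(n(x)-1)$ is minimal and, subject to this, $m$ is minimal.
Merging two members does not increase $\Phi$.
So any two members together have measure more than $g/4$, and this implies $m\leq 7$.

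We claim that $|P_i\cap P_j|\leq 4c+10$ for $i\neq j$.
By (\ref{half}) we can apply Lemma \ref{separator} to $H=P_i\cup P_j$, and we obtain a set $Y$.
Among four or more disjoint subsets of $H$, the two smallest together have measure at most $\mu(H)/2$.
So we can collect the components of $H\setminus Y$ into at most three groups, each of measure at most $\mu(H)/2\leq g/4$.
Replace $P_i$ and $P_j$ by the closures of those groups.
A point of $H\setminus Y$ lies in exactly one of the new subgraphs and a point of $Y$ lies in at most three.
Hence $\Phi$ changes by at most $2|Y|-|P_i\cap P_j|$.
The minimality of $\Phi$ now gives the claim.

Finally take the unions $P_1\cup P_2$, $P_3\cup P_4,\dots$, leaving $P_m$ alone if $m$ is odd.
We obtain at most four subgraphs, each of measure at most $g/2$.
There are at most $\binom72-3=18$ pairs $\{i,j\}$ such that $P_i$ and $P_j$ belong to different unions.
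So the boundaries of the unions have sizes adding up to at most $36(4c+10)$.
By (\ref{half}) and Proposition \ref{gluing} we get $\gon(\Gamma)\leq 4c+72(4c+10)$.
\end{proof}

\section{Graphs of bounded pathwidth}\label{section5}

In Proposition \ref{gluing} each subgraph contributes a term $c$.
To count $c$ only once we need an upper bound for the rank of $D$ in terms of subgraphs.

We use a formula for the rank.
Let $G$ be a model with vertex set $V$.
We call $f:V\to\mathbb{R}$ \emph{generic} if $(f(w)-f(v))/\ell(e)\notin\mathbb{Z}$ for each edge $e$ with ends $v$ and $w$.
For generic $f$ and a divisor $F$ supported on $V$ define a divisor $F[f]$ by
\[
F[f](v)=F(v)+1+\sum_{e=vw}\left\lfloor\frac{f(w)-f(v)}{\ell(e)}\right\rfloor .
\]
The two terms coming from one edge add up to $-1$, so $\deg(F[f])=\chi(F)$.
We write $\deg^+$ and $\deg^-$ for the degrees of the positive and the negative part of a divisor.
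The next lemma is a variant of the rank formula in \cite{BN}; a closely related formulation occurs in \cite{RR}.

\begin{lemma}\label{formula}
We have $h^0(F)=\min_f\deg^+(F[f])$, where $f$ ranges over the generic functions.
For a function attaining the minimum, $h^1(F)=\deg^-(F[f])$.
\end{lemma}

\begin{proof}
Extend a generic $f$ to a rational function that on each edge $e$ is convex and has two consecutive integer slopes, changing at an interior point $x_e$.
Then $F+\divi(f)=F[f]+\nu$ with $\nu=\sum_e x_e-\sum_{v\in V}v$.
The divisor $\nu$ is not equivalent to an effective divisor.
Indeed, assume $\nu+\divi(h)\geq0$ and consider a component of the set where $h$ is maximal.
It contains no vertex, so it lies inside an edge.
Then $\divi(h)$ has degree at most $-2$ on it, while $\nu$ has degree at most $1$ on it, a contradiction.
Subtracting the positive part of $F[f]$ from $F$ now shows $h^0(F)\leq\deg^+(F[f])$.

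Conversely, by Theorem \ref{quoted} there is an effective $E$ of degree $h^0(F)$ supported on $V$ such that $F-E$ is not equivalent to an effective divisor.
Fix a vertex $v_1$ and let $N=F-E+\divi(h)$ be $v_1$-reduced, so that $N(v_1)<0$.
The restriction of $N$ to an open edge has degree $0$ or $1$.
We call the edge \emph{empty} in the first case.

We order the vertices $v_1,v_2,\dots$ such that more than $N(v_i)$ empty edges join $v_i$ to earlier vertices.
Assume the first ones are chosen.
Let $A$ consist of the remaining vertices, the edges between them and, for each non-empty edge from a remaining vertex to a chosen one, the segment from the remaining vertex to the point of $N$ on that edge.
Applying the definition of a reduced divisor to a component of $A$ gives the next vertex.

For small $\varepsilon>0$ the function $f(v_i)=h(v_i)+i\varepsilon$ is generic.
The term of an edge in $(F-E)[f](v_i)$ equals the outgoing slope of $h$, except for the empty edges to earlier vertices, for which it is one less.
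Hence $(F-E)[f]\leq 0$ and $\deg^+(F[f])\leq\deg(E)$.
The last statement follows from the Riemann--Roch Theorem.
\end{proof}

Now let $G$ be a model whose vertices contain $\supp(D)$ and let $P\neq\Gamma$ be a union of edges of $G$.
Put $T=\partial P$ and $n=|T|$.
We call the components of $P$ the \emph{left pieces} and those of $P'$ the \emph{right pieces}.
Each piece $U$ is a metric graph, with its own functions $h^0$, $h^1$ and $\chi$.
Let $n_U=|\partial U|$.
Each point of $T$ lies on one left piece and one right piece, so $\sum_U n_U=2n$.

\begin{lemma}\label{brouwer}
Let $\chi_U$ be integers, one for each piece, with sum $\chi(D)$.
Assume that each divisor $F$ supported on the vertices of a piece $U$, with $\chi(F)=\chi_U$, satisfies $h^1(F)\leq n_U$ if $U$ is a left piece and $h^0(F)\leq n_U$ if $U$ is a right piece.
Then
\[
h^0(D)\leq\sum_{U\text{ left}}\chi_U+2n(2n-1).
\]
\end{lemma}

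\begin{proof}
We are going to apply Lemma \ref{formula} on each piece and to make the resulting functions agree on $T$.

Let $\mathcal{G}$ be the connected bipartite graph having the pieces as vertices and the points of $T$ as edges.
Write $D-\sum_{t\in T}t=\sum_U F_U$ with $F_U$ supported on the vertices of $U$.
Then $\sum_U\chi(F_U)=\chi(D)$.
A point of $T$ can be transferred from one of its two pieces to the other, and $\mathcal{G}$ is connected.
So we can assume $\chi(F_U)=\chi_U$ for all $U$.

For $\phi\in\mathbb{R}^T$ put $\phi_U=\pm\sum_{t\in\partial U}\phi(t)\,t$, with the sign $+$ for left pieces and $-$ for right pieces.
Let $Z$ be the space of those $\phi$ such that each $\phi_U$ has degree $0$.
This is the cycle space of $\mathcal{G}$ and it has dimension $\beta\leq n-1$.
The fundamental cycles of a spanning tree form a basis of the lattice $Z\cap\mathbb{Z}^T$, with coordinates $0$ and $\pm1$.
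Triangulate $Z$ by subdividing the unit cubes for this basis, without adding vertices.
Then two vertices of a simplex differ by at most $\beta$ at each $t\in T$.

For each lattice point $\phi$ and each piece $U$ choose a generic function $f_{\phi,U}$ attaining the minimum in Lemma \ref{formula} for $F_U+\phi_U$.
We normalize it such that its values have sum $0$.
The divisor $(F_U+\phi_U)[f_{\phi,U}]$ has degree $\chi_U$.
By assumption it satisfies $\deg^-\leq n_U$ on a left piece and $\deg^+\leq n_U$ on a right piece.
For a point $\phi=\sum\lambda_i\phi_i$ of a simplex with vertices $\phi_i$ and barycentric coordinates $\lambda_i$, define functions on the vertices of the pieces by
\[
f_{\phi,U}=
\begin{cases}
\max_i\,(f_{\phi_i,U}+\log\lambda_i)&\text{if $U$ is a left piece,}\\
\min_i\,(f_{\phi_i,U}-\log\lambda_i)&\text{if $U$ is a right piece.}
\end{cases}
\]
Terms with $\lambda_i=0$ are omitted.
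These functions depend continuously on $\phi\in Z$.

Let $L_Uh(v)=\sum_{e=vw}(h(w)-h(v))/\ell(e)$, the sum being over the edges of $U$ at $v$.
Let $h_{\phi,U}$ be the solution of $L_Uh=-\phi_U$ whose values have sum $0$; it is linear in $\phi$.
At lattice points the coefficients of $(F_U+\phi_U)[f_{\phi,U}]$ are bounded independently of $\phi$, hence so is $L_Uf_{\phi,U}+\phi_U$.
It follows that $f_{\phi,U}-h_{\phi,U}$ is bounded, first on the lattice and then on all of $Z$.
Define a continuous map $\delta:Z\to Z^*$ by
\[
\delta(\phi)(\psi)=\sum_U\sum_{t\in\partial U}\psi_U(t)f_{\phi,U}(t).
\]
Then
\[
\delta(\phi)(\phi)=\sum_U\ \sum_{e=vw\subset U}\frac{(h_{\phi,U}(w)-h_{\phi,U}(v))^2}{\ell(e)}+O(\|\phi\|),
\]
where each edge is counted once.
The quadratic form on the right is positive definite on $Z$.
So $\delta(\phi)(\phi)>0$ on a large sphere, and Brouwer's theorem gives a point $\phi$ with $\delta(\phi)=0$ (this is trivial if $\beta=0$).

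For this $\phi$, the differences between the left and the right values of the functions $f_{\phi,U}$ at the points of $T$ form a vector orthogonal to the cycle space of $\mathcal{G}$.
So after adding a constant on each piece, those functions glue to a function on the vertices of $G$.
Let $f$ be a generic function sufficiently close to it.
Let $\phi_0,\dots,\phi_j$, with $j\leq\beta$, be the vertices of the smallest simplex containing $\phi$.
From the definitions we have
\[
D[f]=\sum_U(F_U+\phi_{0,U})[f|_U].
\]

Let $v$ be a vertex of a left piece $U$ and let $i$ attain the maximum defining $f_{\phi,U}(v)$.
For each vertex $w$ of $U$ we have $f_{\phi,U}(w)-f_{\phi,U}(v)\geq f_{\phi_i,U}(w)-f_{\phi_i,U}(v)$.
Since $f_{\phi_i,U}$ is generic, the resulting inequalities between integer parts remain true after the small perturbation to $f$.
Hence
\[
(F_U+\phi_{0,U})[f|_U](v)\geq(F_U+\phi_{i,U})[f_{\phi_i,U}](v)-|\phi_{i,U}(v)-\phi_{0,U}(v)|.
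\]
The last term is at most $\beta$ and it vanishes outside $\partial U$.
Summing over $v$, we find that $(F_U+\phi_{0,U})[f|_U]$ satisfies $\deg^-\leq(\beta+1)n_U+\beta n_U$.
Therefore it satisfies $\deg^+\leq\chi_U+(2\beta+1)n_U$.
On a right piece the same argument, with the inequalities reversed, gives $\deg^+\leq(2\beta+1)n_U$.
Adding those bounds and applying Lemma \ref{formula} to $D[f]$ finishes the proof.
\end{proof}

We are ready to prove Theorem B.

\begin{theorem}\label{additive}
If $\Gamma$ has pathwidth $p$ then $\gon(\Gamma)\leq c+8(p+2)^2$.
\end{theorem}

\begin{proof}
Put $\omega=p+2$ and $M=2\omega(2\omega-1)$.
We prove $\gon(\Gamma)\leq c+2M$.
Because of (\ref{trivial}) we can assume $s\geq r\geq M$.

Take a model of pathwidth $p$.
Assign each edge to a bag containing its ends and order the edges according to their bags.
Subdivide this model such that $\supp(D)$ consists of vertices, and list the segments of each old edge consecutively along that edge.
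We obtain a model $G$ with edges $e_1,\dots,e_m$.
For $1\leq i\leq m-1$ let $P_i=e_1\cup\dots\cup e_i$.
Then $\partial P_i$ lies in the union of one bag and at most one subdivision point, so $|\partial P_i|\leq\omega$.

Fix $i$ and consider the pieces defined by $P_i$.
For a piece $U$ let $\gamma_U$ be the smallest degree of a divisor supported on the vertices of $U$ and having rank at least $n_U$ on $U$.
By Lemma \ref{freeze} with $\Delta=P=U$, there is an effective divisor of degree $\gamma_U$ reaching all vertices of $U$ on $\Gamma$.
Put $\theta_U=b_1(U)-\gamma_U$ and let $F$ be supported on the vertices of $U$.
If $\chi(F)\leq-\theta_U$ then $\deg(F)<\gamma_U$, so $h^0(F)\leq n_U$.
Applying this to $K_U-F$ shows that $\chi(F)\geq\theta_U$ implies $h^1(F)\leq n_U$.

We claim that at least one of the following inequalities holds:
\[
(\mathrm{L}_i)\quad\sum_{U\text{ left}}\theta_U>r-M,\qquad\qquad
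(\mathrm{R}_i)\quad\sum_{U\text{ right}}\theta_U>s-M.
\]
Assume both fail.
Then we can choose integers $\chi_U\geq\theta_U$ on the left pieces with sum $r-M$, and integers $\chi_U\leq-\theta_U$ on the right pieces with sum $M-s$.
Their total is $r-s=\chi(D)$.
Lemma \ref{brouwer} gives $r+1=h^0(D)\leq(r-M)+M$, which is a contradiction.

A piece $U$ consisting of one edge has $\theta_U<0$.
So $(\mathrm{L}_1)$ and $(\mathrm{R}_{m-1})$ fail, and $(\mathrm{R}_1)$ holds.
Let $i$ be the largest index such that $(\mathrm{R}_i)$ holds.
Then $i\leq m-2$ and $(\mathrm{L}_{i+1})$ holds.
Add the effective divisors belonging to the left pieces of $P_{i+1}$ and to the right pieces of $P_i$.
The sum reaches each vertex of $G$, so it has positive rank.
Its degree is at most
\[
\bigl(b_1(P_{i+1})-r+M-1\bigr)+\bigl(b_1(P_i')-s+M-1\bigr).
\]
We have $b_1(P_{i+1})+b_1(P_i')\leq b_1(P_i)+1+b_1(P_i')\leq g+1$ and $r+s=g-1-c$.
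So this degree is at most $c+2M$.
\end{proof}

\section{Finite graphs}\label{section6}

Let $G$ be a finite connected graph without loops and let $\Gamma$ be obtained by giving each edge length $1$.
A divisor supported on the vertices has the same rank on $G$ and on $\Gamma$ (see \cite{HKN}, \cite{Luo}).
In particular the divisor $D$ of Theorem C satisfies the assumptions of Section \ref{section2}, possibly after replacing it by $K_G-D$.

\begin{proof}[Proof of Theorem C]
If $x$ is an interior point of an edge with ends $v$ and $w$, then $v+w$ is equivalent to $x+x'$, where $x'$ is the mirror image of $x$ in that edge.
So in an effective divisor of positive rank on $\Gamma$ we can replace each such $x$ by $v+w$ without lowering the rank.
This gives $\gon(G)\leq2\gon(\Gamma)$, and the first bound follows from Theorem \ref{linear}.

For the second bound we repeat the proof of Theorem \ref{additive} with the model $G$, which needs no subdivision.
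Inequality (\ref{trivial}) holds for $G$, since we can subtract vertices.
We only need to check that the divisors given by Lemma \ref{freeze} can be taken supported on vertices.
That lemma is applied with $\Delta=P=U$, and with $N$ and $A$ supported on vertices.
Each function $f_x$ in its proof is then convex on each edge.
So its outgoing slope at $v$ along an edge $vw$ is an integer at most $f_x(w)-f_x(v)$, hence at most $\lfloor f_x(w)\rfloor-\lfloor f_x(v)\rfloor$.
We can therefore replace $f_x$ by the function that is affine on the edges and has the values $\lfloor f_x(v)\rfloor$ at the vertices.
The new functions still agree on $\partial U$.
Since $\Delta=P$, no direction in $\Delta$ leaves $P$, so any one of them can be used instead of $\bar f$.
The resulting divisor $B$ is supported on vertices.
\end{proof}

The gonality of $G$ is at least its treewidth by \cite{DG}.
This gives a lower bound on the Clifford index that involves no divisors.

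\begin{corollary}
Let $G$ be a finite connected graph without loops, of treewidth $t$.
Then each divisor $D$ on $G$ with $\rank(D)\geq1$ and $\rank(K_G-D)\geq1$ satisfies
\[
\deg(D)\geq2\rank(D)+\frac{t}{600}-3.
\]
\end{corollary}

In a family of expander graphs of bounded degree the treewidth is at least a constant multiple of the genus.
For such graphs Clifford's inequality is therefore improved, in all ranks at once, by a term linear in the genus.

\end{document}
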